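\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\uRSE}{u_{\textup{RSE}}}
\newcommand{\uSSE}{u_{\textup{SSE}}}
\newcommand{\Probe}{\textup{\textsc{Probe}}}
\newcommand{\one}{\mathbf{1}}

\title{Learning Robust Stackelberg Equilibria from Follower Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The robust Stackelberg equilibrium (RSE) of Gan, Han, Wu and Xu protects a leader against a follower whose responses are up to $\delta$-suboptimal. They learn it from samples of the follower's payoffs, and ask what can be done when only his actions are observed. For $\delta=0$ this is the classical problem of learning the optimal strategy to commit to. We show that its query complexity, in $m\times n$ games with inducibility gap $\Delta$, is $m^{\Theta(\log n/\Delta^2)}$. The lower bound is unconditional, and holds against a perfectly rational follower even when the gap is constant. The matching algorithm is deterministic, and reaches accuracy $\epsilon$ under adversarial errors $\delta=\poly(\epsilon,\Delta)$ that do not shrink with the size of the game.

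We then identify what makes polynomial learning possible. Call a strategy an \emph{anchor} for a follower action if it induces that action with margin $\Delta$. Given an anchor for every action, $O(mn^2\Delta^{-2}\log\frac{2}{\epsilon\Delta})$ queries suffice, again under errors independent of $m$ and $n$. Given an anchor only for the action the leader wants to induce, there is a phase transition: for fixed $\epsilon$ and $\Delta$, the exponent of $m$ grows as $\Theta(\delta\log n)$, so polynomial learning is possible exactly when $\delta=O(1/\log n)$. Earlier methods required errors inverse polynomial in $m$.
\end{abstract}

\section{Introduction}

A Stackelberg game is played by a leader with $m$ actions and a follower with $n$ actions, whose utilities are $u_l,u_f:[m]\times[n]\to[0,1]$. The leader commits to a mixed strategy $x$, and the follower answers with an action $j$. If he always best responds, an optimal commitment can be found with $n$ linear programs \cite{CS06}. Since real followers make mistakes, Gan, Han, Wu and Xu \cite{GHWX} proposed to plan for the worst action that is within $\delta$ of optimal for the follower. Their $\delta$-robust Stackelberg equilibrium ($\delta$-RSE) is the solution of
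\begin{equation}\label{eq:rse}
\max_{x}\ \min_{j}\ u_l(x,j)\qquad\text{s.t.}\qquad u_f(x,j)>\max_{j'}u_f(x,j')-\delta .
\end{equation}

To solve \eqref{eq:rse}, the leader needs to know $u_f$. Following Bai et al.\ \cite{Bai21}, Gan et al.\ estimate it from noisy samples of the follower's payoffs. They show that about $mn$ samples, up to logarithmic factors, give any fixed accuracy when the game has a constant \emph{inducibility gap}, that is, when every follower action can be made the best response by a constant margin. A seller or a defender, however, rarely sees the payoffs of the other party. She sees what he does. Gan et al.\ end their paper by asking whether an RSE can be learned in this situation.

The question is not settled even for $\delta=0$, where it has been studied since the work of Letchford, Conitzer and Munagala \cite{LCM09}. The known algorithms for general games use exponentially many queries in the worst case, and those that allow suboptimal responses need the error to vanish polynomially with the size of the game. Does a constant inducibility gap make learning from responses efficient, as it does for learning from payoffs? If not, what is the true cost, and what must the leader know in order to avoid it? How irrational may the follower be before his responses stop being useful? We answer these questions below.

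\subsection{Our Contributions}

In our model the learner submits a strategy and receives a $\delta$-optimal response, selected adversarially. She has to output a strategy whose worst-case utility is within $\epsilon$ of the $\delta$-RSE utility. The cost of this task depends on which \emph{anchors} she has, where an anchor for an action is a strategy that induces it with margin $\Delta$. Table~\ref{tab:results} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Anchors known & Upper bound & Lower bound\\
\midrule
none & $m^{O(\log n/\Delta^2)}$ (Theorem~\ref{thm:none-upper}) & $m^{\Omega(\log n/\Delta^2)}$ (Theorem~\ref{thm:none-lower})\\
for the desired response & $n\, m^{O(1+\delta\log n)}$ (Theorem~\ref{thm:one-upper}) & $m^{\Omega(\delta\log n)}$ (Theorem~\ref{thm:one-lower})\\
for every response & $O(mn^2)$ (Theorem~\ref{thm:all}) & \\
\bottomrule
\end{tabular}
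\caption{Query complexity for a fixed small $\epsilon$, with $m$ and $n$ polynomially related. The last two rows also fix $\Delta$. In every row, $\delta$ is below a threshold that depends only on $\epsilon$ and $\Delta$.}
\label{tab:results}
\end{table}

Our first result is that, with no side information, the query complexity is $m^{\Theta(\log n/\Delta^2)}$. So a constant gap brings the cost down from exponential to quasi-polynomial, but no further. The lower bound uses no complexity assumption, is tight in all three parameters, and holds for exact best responses. It also settles the online problem in arbitrary games: the number of rounds in which the leader must fall short of the benchmark $\uRSE(\delta+\epsilon)-\epsilon$ is $m^{\Theta(\log n/\epsilon^2)}$ for $\delta\le\epsilon$ (Theorem~\ref{thm:online}).

Next, we show that this cost is entirely the cost of finding anchors. Once they are known, a deterministic polynomial-time algorithm learns an RSE under errors $\delta=\poly(\epsilon,\Delta)$, whatever the size of the game. The usual way to locate a facet of a best-response region is to perturb the strategy by a tiny amount, and errors of constant size wipe out such perturbations. Our algorithm instead uses the anchors of the \emph{competing} actions to reach a point where one facet stands alone. A potential argument shows that $O(1/\Delta^2)$ steps are enough.

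Finally, we consider a leader who knows only how to induce the action she wants. This is the usual starting point for convex optimization with a membership oracle. Here the follower's rationality has a threshold, at $\delta=\Theta(1/\log n)$. Below it we give a polynomial-time algorithm, which extracts certified lower bounds on the unknown payoffs from leave-one-out comparisons of random sparse strategies. Above it, the exponent of the query complexity grows linearly in $\delta\log n$, and our upper and lower bounds agree for fixed $\epsilon$ and $\Delta$. We have not optimized the polynomial dependence of the error tolerances on $\epsilon$ and $\Delta$.

\subsection{Related Work}

The RSE is due to Gan et al.\ \cite{GHWX}, and it has since been carried over to Bayesian persuasion \cite{YZ24} and contract design \cite{BGCMG25}. We borrow from \cite{GHWX} the idea of making a strategy robust by mixing it with an inducing strategy. Wu et al.\ \cite{WSFX22} also use the inducibility gap, in learning from a quantal follower. Their follower errs according to a known probabilistic law, which reveals his payoffs. Ours errs adversarially.

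Learning from exact best responses began with Letchford et al.\ \cite{LCM09}. Their bound grows with the inverse volume of the smallest best-response region, which can be exponential in $m$ even when the gap is constant. Blum, Haghtalab and Procaccia \cite{BHP14} obtained polynomial bounds for security games. For general games, the algorithms of Peng et al.\ \cite{PSTZ19} and Bacchiocchi et al.\ \cite{BBCMG24} are polynomial when $m$ or $n$ is fixed and exponential otherwise, and Peng et al.\ prove exponential worst-case lower bounds. By Theorem~\ref{thm:none-upper}, such lower bounds need a vanishing gap or very many follower actions. Closely related query models appear in \cite{BCZ15,GM21}. The closest work on suboptimal responses is that of Haghtalab et al.\ \cite{HLNW22}. They find starting points by uniform sampling and then apply the membership-oracle method of Lee, Sidford and Vempala \cite{LSV18}, which requires errors inverse polynomial in $m$.

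For general convex functions with an inexact value oracle, such a dependence on the dimension cannot be avoided \cite{SV15,RL16}. We get around it by using the facts that there are only $n$ constraints and that each response names one of them. Our outer loops are cutting-plane methods in the style of Kelley \cite{Kel60}.

Enumerating sparse strategies is the technique of Alth\"ofer \cite{Alt94} and Lipton, Markakis and Mehta \cite{LMM03}, and it underlies the approximation scheme of \cite{GHWX}. Golowich \cite{Gol26} recently showed, under complexity assumptions, that the resulting exponent $\log n/\epsilon^2$ is essentially optimal for Nash equilibria and free games. Our lower bounds concern information rather than running time. One of them uses the known fact that the convex hull of random sign vectors contains a large cube \cite{GH02,LPRT05}, which we reprove in the form we need.

\section{Preliminaries}\label{sec:prelim}

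\paragraph{Stackelberg Games.}
We assume $m,n\ge2$ and $\epsilon,\Delta\in(0,1]$. We write $\cX$ for the simplex of leader strategies and $e_i$ for its vertices, and extend the utilities linearly to $\cX$. Let $\BR(x)$ be the set of best responses to $x$, and let
\[
U(j)=\max\{u_l(x,j): j\in\BR(x)\}.
\]
The leader's utility in the strong Stackelberg equilibrium (SSE) is $\uSSE=\max_jU(j)$, where $j$ ranges over the actions that are a best response to some strategy.

\paragraph{Robust Stackelberg Equilibrium.}
For $\delta>0$, let $\BR_\delta(x)$ be the set of actions $j$ that satisfy the constraint in \eqref{eq:rse}, and let $\BR_0=\BR$. Put
\[
V_\delta(x)=\min_{j\in\BR_\delta(x)}u_l(x,j),\qquad \uRSE(\delta)=\sup_{x\in\cX}V_\delta(x)\le\uSSE .
\]
We call $x$ \emph{$\epsilon$-optimal} if $V_\delta(x)\ge\uRSE(\delta)-\epsilon$.

\paragraph{Inducibility Gap and Anchors.}
The \emph{margin} of $j$ at $x$ is $u_f(x,j)-\max_{j'\ne j}u_f(x,j')$. If it is positive and at least $\delta$, then $\BR_\delta(x)=\{j\}$.

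\begin{definition}[Anchor]
A \emph{$\Delta$-anchor} for $j$ is a strategy at which $j$ has margin at least $\Delta$. A game has \emph{inducibility gap} at least $\Delta$ if every follower action has a $\Delta$-anchor.
\end{definition}

\begin{definition}[Learning from Responses]
The learner knows $u_l$, $\delta$, $\Delta$ and $\epsilon$, but not $u_f$. In each round she queries some $x\in\cX$ and receives an action in $\BR_\delta(x)$. The choice of this action is arbitrary and may depend on the history.
\end{definition}

\paragraph{Sparse Strategies.}
A strategy is \emph{$k$-uniform} if it is the average of $k$ vertices of $\cX$, with repetitions allowed. There are at most $m^k$ of them. Hoeffding's inequality and a union bound give the following.

\begin{lemma}[\cite{Alt94,LMM03}]\label{lem:sparse}
Let $x\in\cX$, $v_1,\dots,v_N\in[0,1]^m$ and $k>\ln(2N)/(2\theta^2)$. Some $k$-uniform $z$ satisfies $|v_s\cdot(z-x)|<\theta$ for all $s$.
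\end{lemma}

The next example explains why our theorems on finding an $\epsilon$-optimal strategy bound $\delta$ in terms of $\epsilon$ and $\Delta$.

\begin{example}[Errors Limit Accuracy]\label{ex:limit}
Let $0<\delta\le\Delta\le1/3$ and $m=n=2$, and let $p$ be the probability of the first leader action. The leader earns $1-p$ against action $1$ and nothing against action $2$. The follower's advantage from action $1$ is $4\Delta(p-\frac12)$ in one game and $4\Delta(p-\frac12)-\frac\delta2$ in another. Both have gap at least $\Delta$. Best responses in the first game are $\delta$-optimal in the second, so the follower can make the games indistinguishable. Positive robust utility requires $p\ge\frac12+\frac{\delta}{4\Delta}$ in the first game and $p\ge\frac12+\frac{3\delta}{8\Delta}$ in the second. Hence no strategy is $\epsilon$-optimal in both if $\epsilon<\delta/(8\Delta)$.
\end{example}

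\section{Learning RSE with All Anchors}\label{sec:all}

\subsection{From Responses to Values}\label{sec:probe}

We first set up notation shared by all our algorithms that use anchors. Fix a \emph{target} action $j^*$ with a known $\Delta$-anchor $a$. For $j\neq j^*$, define
\[
d_j=u_f(\cdot,j)-u_f(\cdot,j^*),\qquad \beta_j=-d_j\cdot a\in[\Delta,1],\qquad w_j=\frac{\Delta}{\beta_j}\,d_j\in[-1,1]^m,
\]
and put $w_{j^*}=0$. For $X\in\RR^m_{\ge0}$, let
\[
G(X)=\max_{j\in[n]}w_j\cdot X .
\]
The function $G$ is nonnegative, convex, positively homogeneous and $1$-Lipschitz in the $\ell_1$ norm. Moreover $j^*\in\BR(x)$ if and only if $G(x)=0$. For $x\in\cX$, $s\geq0$ and $j\ne j^*$, the strategy $y_s=(x+sa)/(1+s)$ satisfies
\begin{equation}\label{eq:gauge}
d_j\cdot y_s=\frac{\beta_j}{\Delta(1+s)}\,(w_j\cdot x-\Delta s).
\end{equation}
So $G$ can be evaluated by the standard bisection toward an interior point. The bisection also reports an approximate maximizer, which is what we will exploit.

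\begin{lemma}\label{lem:probe}
Let $\eta\in(0,1]$ with $\eta\ge7\delta/\Delta$. A deterministic procedure $\Probe(X)$ makes $O(\log\frac{2}{\eta\Delta})$ queries and returns a pair $(v,j)$ with
\[
v\le w_j\cdot X\le G(X)\le v+\eta\|X\|_1 .
\]
\end{lemma}

\begin{proof}
For $X=0$ return $(0,j^*)$. Otherwise, by homogeneity, assume $X=x\in\cX$. We query $y_s$ for values $s\in[0,2/\Delta]$. In this range the first factor in \eqref{eq:gauge} is at least $\Delta/3$, and we have $3\delta/\Delta\le3\eta/7$. If the response is $j^*$, then $d_j\cdot y_s\le\delta$ for all $j\neq j^*$, so $G(x)\le\Delta s+3\eta/7$. If it is some $j\ne j^*$, then $d_j\cdot y_s\ge-\delta$, so $w_j\cdot x\ge\Delta s-3\eta/7$. The second case is impossible at $s=2/\Delta$, because $w_j\cdot x\le1$.

If the response at $s=0$ is $j^*$, return $(0,j^*)$. Otherwise, bisect until we have $s<s'\le s+\eta/7$ with a response $j\ne j^*$ at $s$ and the response $j^*$ at $s'$. Return $(\Delta s-3\eta/7,\,j)$.
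\end{proof}

From now on, let $\gamma=\epsilon\Delta/2$. Call $x\in\cX$ \emph{good for $j^*$} if $G(x)\le\gamma$ and $u_l(x,j^*)\ge U(j^*)$.

\begin{lemma}\label{lem:finish}
Suppose $\delta\le\epsilon\Delta/4$ and $x$ is good for $j^*$. Then $y=(x+\epsilon a)/(1+\epsilon)$ satisfies $V_\delta(y)=u_l(y,j^*)\ge U(j^*)-\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauge}, $d_j\cdot y\le-\epsilon\Delta/4$ for all $j\ne j^*$, so $\BR_\delta(y)=\{j^*\}$. Also $u_l(y,j^*)\ge U(j^*)/(1+\epsilon)\ge U(j^*)-\epsilon$.
\end{proof}

\subsection{A Polynomial-Time Algorithm under Constant Errors}

\begin{theorem}\label{thm:all}
Suppose a $\Delta$-anchor $a^j$ is given for every $j\in[n]$, and $\delta\le2^{-18}\epsilon^2\Delta^7$. A deterministic polynomial-time algorithm makes $O(mn^2\Delta^{-2}\log\frac{2}{\epsilon\Delta})$ queries and outputs $y$ with $V_\delta(y)\ge\uSSE-\epsilon$. In particular, $y$ is $\epsilon$-optimal.
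\end{theorem}

The tolerance does not depend on $m$ or $n$, and the theorem also covers followers who occasionally make large errors. For example, a logit follower with parameter $\lambda$ plays outside $\BR_\delta(x)$ with probability at most $ne^{-\lambda\delta}$. For fixed $\epsilon$ and $\Delta$, the algorithm therefore succeeds with high probability once $\lambda$ exceeds a constant times $\log(mn)$.

The idea of the proof is as follows. We would like to read off a violated constraint $w_j$ by finite differences of $G$. This fails when several actions nearly attain the maximum, since different differences may then come from different actions. Moving toward the anchor $a^j$ raises $j$ above its competitors in raw utility, but possibly not after the normalization by $\beta$. We show that a competitor can keep up only if its $\beta$ is noticeably smaller. As $\beta$ lies in $[\Delta,1]$, this cannot happen many times in a row.

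\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix a target $j^*$, let $a=a^{j^*}$, and set
\[
L=\lceil2/\Delta^2\rceil,\qquad h=\frac{\gamma}{8L},\qquad \theta=\frac{h\Delta^2}{16},\qquad \eta=\frac{\gamma\theta}{16}.
\]
Since $L\le3/\Delta^2$, we have $\eta\ge\epsilon^2\Delta^6/24576\ge7\delta/\Delta$, so Lemma~\ref{lem:probe} applies. We run Algorithm~\ref{alg:all}. Say that $j$ \emph{leads} at $X$ if $w_j\cdot X\ge G(X)-4\theta$.

\begin{algorithm}[t]
\caption{\textsc{Isolate-and-Cut}}\label{alg:all}
$\mathcal L\gets\varnothing$\;
\While{true}{
Let $x\in\cX$ maximize $u_l(x,j^*)$ subject to $\ell\cdot x\le0$ for all $\ell\in\mathcal L$\;
$(v,j)\gets\Probe(x)$\;
\lIf{$v+\eta\le\gamma$}{\Return $x$}
$X\gets x$\;
\Repeat{$j_0=j_1=\dots=j_m=j'$}{
$j'\gets j$ and $X\gets X+ha^{j}$\;
$(v_0,j_0)\gets\Probe(X)$ and $(v_i,j_i)\gets\Probe(X+\theta e_i)$ for all $i\in[m]$\;
\lIf{$j_i\ne j'$ for some $i\in\{0,\dots,m\}$}{$j\gets j_i$}
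}
Add to $\mathcal L$ the vector $\ell$ with entries $\ell(i)=(v_i-v_0-2\eta)/\theta$\;
}
\end{algorithm}

\smallskip\noindent\textbf{Claim.} \emph{If $j\ne j^*$ leads at $X$ and $\hat\jmath\ne j$ leads at $X+ha^j$, then $\hat\jmath\ne j^*$ and $\beta_{\hat\jmath}\le\beta_j-\Delta^2/2$.}

\smallskip
The two hypotheses give $h(w_j-w_{\hat\jmath})\cdot a^j\le8\theta$, that is,
\[
w_{\hat\jmath}\cdot a^j\ge w_j\cdot a^j-\Delta^2/2 .
\]
Let $p=d_j\cdot a^j\in[\Delta,1]$. Then $w_j\cdot a^j=\Delta p/\beta_j\ge\Delta^2$, so $w_{\hat\jmath}\cdot a^j>0$ and $\hat\jmath\ne j^*$. Since $a^j$ is an anchor for $j$, we have $d_{\hat\jmath}\cdot a^j\le p-\Delta$. Using $\beta_j\le1$,
\[
\frac{p-\Delta}{\beta_{\hat\jmath}}\ \ge\ \frac{p}{\beta_j}-\frac\Delta2\ \ge\ \frac{p-\Delta/2}{\beta_j}.
\]
Hence $\beta_{\hat\jmath}\le\beta_j(1-\Delta/2)\le\beta_j-\Delta^2/2$, which proves the claim.

\smallskip\noindent\textbf{The inner loop.}
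On entry, $j$ leads at $x$, and $j\ne j^*$ because $w_j\cdot x\ge v>\gamma-\eta>0$. During the first $L$ passes, all probed points have norm at most $2$. Each reported action therefore leads at the current $X$:
\[
w_{j_i}\cdot X\ge G(X)-2\theta-2\eta\ge G(X)-4\theta .
\]
By the claim, each pass that does not end the loop keeps $j\ne j^*$ and lowers $\beta_j$ by at least $\Delta^2/2$. There are fewer than $2/\Delta^2$ such passes, so the loop ends within $L$ passes.

At that moment all $m+1$ probes report $j$. Thus $\theta w_j(i)$ is within $2\eta$ of $v_i-v_0$. Since $4\eta/\theta=\gamma/4$, we get
\begin{equation}\label{eq:cut}
w_j-\tfrac\gamma4\one\le\ell\le w_j .
\end{equation}
Also $\|X-x\|_1\le Lh=\gamma/8$, so
\begin{equation}\label{eq:violated}
w_j\cdot x\ge G(x)-\gamma/4-2\eta>3\gamma/4-3\eta>\gamma/4 .
\end{equation}

\smallskip\noindent\textbf{The outer loop.}
By \eqref{eq:cut}, every strategy with $G=0$ is feasible for the linear program. So $u_l(x,j^*)\ge U(j^*)$ throughout, and a returned $x$ is good for $j^*$. If a vector $\ell'$ had been stored earlier for the action $j$, then \eqref{eq:cut} and \eqref{eq:violated} would give $\ell'\cdot x>0$, contradicting the choice of $x$. Hence the outer loop runs at most $n$ times, with $O(Lm)$ probes each time.

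We do this for every target, apply Lemma~\ref{lem:finish}, and output the best of the $n$ resulting strategies. The learner can compare them because she knows $u_l$. The stored vectors have bit length polynomial in that of the parameters, so the running time is polynomial.
\end{proof}

\section{Learning RSE without Anchors}\label{sec:none}

We now determine the query complexity when the learner knows only that the gap is at least $\Delta$.

\subsection{A Quasi-Polynomial Algorithm}

\begin{theorem}\label{thm:none-upper}
Suppose the inducibility gap is at least $\Delta$ and $\delta\le2^{-39}\epsilon^2\Delta^{14}$. A deterministic algorithm makes $m^{O(\log n/\Delta^2)}\log\frac2\epsilon$ queries and outputs $y$ with $V_\delta(y)\ge\uSSE-\epsilon$.
\end{theorem}

The exponent depends on the gap and not on the accuracy, because enumeration is used only to find anchors.

\begin{proof}
Let $k=\lfloor32\ln(2n)/\Delta^2\rfloor+1$ and $\alpha=\Delta/4$. For each $k$-uniform $z$, query $(1-\alpha)z+\alpha e_i$ for all $i\in[m]$. If all $m$ responses equal $j$, record $z$ for $j$.

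Every $j$ gets a record. Indeed, by Lemma~\ref{lem:sparse} applied to an anchor, $j$ has margin at least $3\Delta/4$ at some $k$-uniform $z$. At the $m$ queries for this $z$, its margin is at least $(1-\alpha)3\Delta/4-\alpha\ge5\Delta/16>\delta$.

Conversely, suppose $z$ is recorded for $j$, and let $j'\ne j$. Since $j'$ has a $\Delta$-anchor, some $i$ satisfies $u_f(i,j')\ge u_f(i,j)+\Delta$. The response to the $i$th query shows that
\[
(1-\alpha)\bigl(u_f(z,j)-u_f(z,j')\bigr)\ge\alpha\Delta-\delta\ge\Delta^2/8 .
\]
So $z$ is a $(\Delta^2/8)$-anchor for $j$. Now apply Theorem~\ref{thm:all} with $\Delta^2/8$ in place of $\Delta$. The total number of queries is $m^{k+1}+O(mn^2\Delta^{-4}\log\frac2{\epsilon\Delta})$, which is within the stated bound.
\end{proof}

\subsection{Hardness of Learning without Anchors}

\begin{theorem}\label{thm:none-lower}
Let $n$ be sufficiently large, $n^{-1/10}\le\Delta\le2^{-12}$ and $m\ge\Delta^{-4}\ln^2n$. Put $k=\lfloor2^{-14}\ln n/\Delta^2\rfloor$. There is a distribution over $m\times n$ games with inducibility gap at least $\Delta$, all with the same $u_l$, such that the following holds for every $0\le\delta\le\Delta$.
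\begin{enumerate}
\item Each game has $\uRSE(\delta)=1$.
\item There is a follower who always best responds, against whom any randomized learner with $Q$ queries has probability at most $(Q+1)m^{-k/6}$ of ever earning positive utility or of outputting $y$ with $V_\delta(y)>0$.
\end{enumerate}
\end{theorem}

Thus $m^{\Omega(\log n/\Delta^2)}$ queries are needed for any $\epsilon<1$. The proof shows more: the bound holds even if all but one column of $u_f$ is public and the follower announces his utility after each query.

The unknown column rewards a secret set of $k$ leader actions. Ordinarily, the learner could test these actions one at a time. The public columns prevent this, because one of them is the best response unless the query is spread almost evenly over the whole secret set. They are built from the following lemma, proved in Appendix~\ref{app:signs}. For $c\in\RR^k$, we write $\bar c$ for the average of its entries.

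\begin{lemma}\label{lem:signs}
Let $n$ be sufficiently large and $1000\ln n\le k\le n^{1/4}/2$. There are $c_1,\dots,c_{n-1}\in\{\pm1\}^k$ with the following properties.
\begin{enumerate}
\item[(a)] $|\bar c_j|\le1/10$ for all $j$. For $j'\ne j$ and $s\in\{\pm1\}$, the average of $c_{j'}(g)$ over $\{g:c_j(g)=s\}$ is at most $2/9$ in absolute value.
\item[(b)] Every halfspace that contains at least an $n^{-1/2}$ fraction of $\{\pm1\}^k$ contains some $c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:none-lower}]
The bounds on $\Delta$ put $k$ in the range of Lemma~\ref{lem:signs}. Let $\kappa=32\Delta$. We first show that
\begin{equation}\label{eq:cube}
\max_{j<n}\ c_j\cdot z\ge\kappa\|z\|_1\qquad\text{for all }z\in\RR^k .
\end{equation}
Assume $\|z\|_1=1$, and let $A=\{c\in\{\pm1\}^k:c\cdot z\ge\kappa\}$. Let $\mu$ be the uniform measure on the cube. Let $\nu$ be the product measure under which $c(g)$ has mean $2\kappa$ if $z(g)\ge0$, and mean $-2\kappa$ otherwise. Under $\nu$, the variable $c\cdot z$ has mean $2\kappa$ and is at most $1$, so $\nu(A)\ge\kappa$. By the Cauchy--Schwarz inequality,
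\[
\kappa^2\le\nu(A)^2\le\mu(A)\,(1+4\kappa^2)^k\le\mu(A)\,n^{1/4}.
\]
Hence $\mu(A)\ge n^{-1/5-1/4}\ge n^{-1/2}$, and \eqref{eq:cube} follows from property (b).

\smallskip\noindent\textbf{The game.}
Let $q=\lfloor m/k\rfloor$. Since $m\ge k^2$, we have $q\ge\max\{16,m^{1/3}\}$. The leader's actions are the pairs $(g,t)\in[k]\times[q]$, and we call $g$ the \emph{group} of $(g,t)$. Any remaining actions are duplicates and can be ignored. Draw a secret $\sigma\in[q]^k$ uniformly, and set
\[
u_f((g,t),j)=\tfrac12+\tfrac14\bigl(c_j(g)-\bar c_j\bigr)\quad(j<n),\qquad
u_f((g,t),n)=\begin{cases}\frac12+\Delta&\text{if }t=\sigma_g,\\0&\text{otherwise.}\end{cases}
\]
The leader earns $1$ against action $n$ and $0$ against every other action.

Let $x^\sigma$ be uniform on the $k$ actions $(g,\sigma_g)$. At $x^\sigma$, action $n$ gives the follower $\frac12+\Delta$, and every other action gives exactly $\frac12$. So $x^\sigma$ is a $\Delta$-anchor for $n$, and $\uRSE(\delta)=1$. For $j<n$, consider the uniform strategy on $\{(g,t):c_j(g)=1\}$. By property (a), action $j$ gives at least $\frac12+\frac14\cdot\frac9{10}>0.72$, every other action $j'<n$ gives at most $\frac12+\frac14(\frac29+\frac1{10})<0.59$, and action $n$ gives at most $1/q$. So the gap is at least $\Delta$.

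\smallskip\noindent\textbf{One query finds few secrets.}
Suppose $n\in\BR(x)$. Let $p\in\RR^k$ be the marginal of $x$ on the groups, and let $\rho=\sum_gx(g,\sigma_g)$. For $j<n$ we have $u_f(x,j)=\frac12+\frac14c_j\cdot(p-\one/k)$, so \eqref{eq:cube} gives
\[
(\tfrac12+\Delta)\rho\ \ge\ \tfrac12+8\Delta\,\|p-\one/k\|_1 .
\]
It follows that $\rho\ge1-2\Delta$ and $\|p-\one/k\|_1\le1/8$. Therefore
\[
\|x-x^\sigma\|_1\le2(1-\rho)+\|p-\one/k\|_1\le1/4 .
\]
If this holds for the same $x$ and two secrets, then these secrets differ in at most $k/4$ groups. So, for each fixed $x$,
\begin{equation}\label{eq:hit}
\Pr_\sigma[n\in\BR(x)]\le2^kq^{k/4}q^{-k}\le q^{-k/2}\le m^{-k/6}.
\end{equation}

\smallskip\noindent\textbf{Adaptive learners.}
Let the follower play $n$ whenever it is a best response. Otherwise he plays the first best action in $[n-1]$, which does not depend on $\sigma$. Fix the learner's random bits, and run her against responses that are always of the second kind. This determines $Q$ queries and an output, independently of $\sigma$. If $n$ is a best response to none of these $Q+1$ strategies, then the real interaction is identical to this run, all utilities are zero, and the output has $V_\delta=0$. A union bound over \eqref{eq:hit} finishes the proof.
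\end{proof}

\subsection{Online Learning in Arbitrary Games}

When $\delta$ is large or the gap is not positive, an $\epsilon$-optimal strategy may be impossible to identify (Example~\ref{ex:limit}). The leader can still do well during the interaction. We use the same type of benchmark as \cite{GHWX} use for payoff feedback, and call a round with strategy $x$ and response $j$ \emph{bad} if $u_l(x,j)<\uRSE(\delta+\epsilon)-\epsilon$.

\begin{theorem}\label{thm:online}
A deterministic learner has at most $m^{O(\log n/\epsilon^2)}$ bad rounds in every game, for every $\delta\ge0$ and every horizon. If $\delta\le\epsilon$ and $\Delta=2\epsilon$ satisfies the hypotheses of Theorem~\ref{thm:none-lower}, then every learner has $m^{\Omega(\log n/\epsilon^2)}$ bad rounds in expectation in some game, over a sufficiently long horizon.
\end{theorem}

\begin{proof}
Let $x^*$ attain $\uRSE(\delta+\epsilon)$. It exists by \cite[Proposition~1]{GHWX}. For $k=\lfloor2\ln(4n)/\epsilon^2\rfloor+1$, Lemma~\ref{lem:sparse} gives a $k$-uniform $z^*$ at which all $2n$ utilities differ from those at $x^*$ by less than $\epsilon/2$. Then $\BR_\delta(z^*)\subseteq\BR_{\delta+\epsilon}(x^*)$, so playing $z^*$ is never bad.

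For each $k$-uniform strategy, the learner keeps the lowest utility it has earned so far, initially $1$. She always plays a strategy whose record is highest. A strategy that causes a bad round falls below $z^*$ and is never played again, so there are at most $m^k$ bad rounds. For the lower bound, in the games of Theorem~\ref{thm:none-lower} we have $\uRSE(\delta+\epsilon)=1$, and every round with utility $0$ is bad.
\end{proof}

\section{Learning RSE with a Single Anchor}\label{sec:one}

Suppose now that the learner has an anchor for one target $j^*$ only, and competes with $U(j^*)$. If $j^*$ is the follower's response in an SSE, meeting this benchmark gives an $\epsilon$-optimal strategy. For $\delta=0$, this is convex optimization with a membership oracle and an interior point, which takes polynomially many queries \cite{LSV18}. We determine how large $\delta$ can be before this stops being true.

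\subsection{An Algorithm from Leave-One-Out Comparisons}

\begin{theorem}\label{thm:one-upper}
Suppose a $\Delta$-anchor for $j^*$ is given and $\delta\le\epsilon\Delta^2/168$. Nothing is assumed about the other actions. A randomized algorithm always outputs $y$ with $V_\delta(y)\ge U(j^*)-\epsilon$. In expectation it makes
\[
n\,m^b\cdot\poly\Bigl(\frac{\log n}{\epsilon\Delta}\Bigr)\ \text{queries},\qquad\text{where}\quad b\le1+O\Bigl(\frac{\delta\log n}{\epsilon^3\Delta^4}\Bigr),
\]
and runs in time polynomial in this bound and the input size.
\end{theorem}

In particular, the algorithm is polynomial whenever $\delta=O(\epsilon^3\Delta^4/\log n)$.

Without the other anchors we cannot isolate a constraint, so we settle for one-sided information. If $j$ attains the maximum in $G(X)$ and $X\ge e_i$, then $w_j(i)\ge G(X)-G(X-e_i)$, no matter which action attains $G(X-e_i)$. We keep a table of such lower bounds, optimize against the table, and sample $X$ from the optimizer. If the optimizer is far from feasible, the sampled differences are large on average. Meanwhile, no column of the table has a large sum on the sample, by a union bound over $n$ columns. So some entry must rise. The union bound needs samples of size about $\log n$, and one element of such a sample can be detected as long as $\delta\lesssim1/\log n$. For larger $\delta$, we leave out blocks of $b$ elements instead.

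\begin{proof}[Proof of Theorem~\ref{thm:one-upper}]
We use the notation of Section~\ref{sec:probe}, with $\gamma=\epsilon\Delta/2$. Set
\[
N=1+\ln n,\quad K=\Bigl\lceil\frac{128N}{\gamma^2}\Bigr\rceil,\quad R=\min\Bigl\{K,\Bigl\lfloor\frac{\gamma\Delta}{84\delta}\Bigr\rfloor\Bigr\},\quad b=\Bigl\lceil\frac KR\Bigr\rceil,\quad\eta=\frac{\gamma}{12R},
\]
with $R=K$ if $\delta=0$. Then $R\ge1$, $\eta\ge7\delta/\Delta$, and $b$ satisfies the stated bound.

A \emph{block} is a tuple $B=(i_1,\dots,i_b)\in[m]^b$, and we write $\chi_B=e_{i_1}+\dots+e_{i_b}$. Algorithm~\ref{alg:one} maintains a number $\ell(j,B)$ for each action and block. For $r\in[R]$, let $\tau_r=\sqrt{2N/(rb)}$. Let $E_{j,r}(B)$ be the quantity $\exp(\tau_r\ell(j,B)-b\tau_r^2/2)$, rounded down to a rational number by a factor of at most $e^{1/R}$.

\begin{algorithm}[t]
\caption{\textsc{Leave-One-Out}}\label{alg:one}
$\ell(j,B)\gets-b$ for all $j\in[n]$ and $B\in[m]^b$\;
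\While{true}{
Find a distribution $\pi$ on blocks that maximizes $u_l(x,j^*)$, where $x=\Ex_{B\sim\pi}[\chi_B]/b$, subject to $\Ex_{B\sim\pi}[E_{j,r}(B)]\le1$ for all $j\in[n]$ and $r\in[R]$\;
$(v,\cdot)\gets\Probe(x)$\;
\lIf{$v+\eta\le\gamma$}{\Return $x$}
Draw $r$ uniformly from $[R]$, draw $B_1,\dots,B_r$ independently from $\pi$, and let $X=\sum_s\chi_{B_s}$\;
$(v_0,j)\gets\Probe(X)$\;
\For{$s=1,\dots,r$}{
$(v_s,\cdot)\gets\Probe(X-\chi_{B_s})$ and $\lambda_s\gets v_0-v_s-\eta Rb$\;
$\ell(j,B_s)\gets\max\{\ell(j,B_s),\lambda_s\}$\;
}
}
\end{algorithm}

\smallskip\noindent\textbf{Correctness.}
Since $\|X\|_1\le Rb$, Lemma~\ref{lem:probe} gives
\begin{equation}\label{eq:lambda}
G(X)-G(X-\chi_{B_s})-2\eta Rb\ \le\ \lambda_s\ \le\ w_j\cdot X-G(X-\chi_{B_s})\ \le\ w_j\cdot\chi_{B_s}.
\end{equation}
So $-b\le\ell(j,B)\le w_j\cdot\chi_B\le b$ holds at all times.

Let $x^*$ attain $U(j^*)$, so that $w_j\cdot x^*\le0$ for all $j$. If $B$ consists of $b$ independent draws from $x^*$, then Hoeffding's lemma gives $\Ex\exp(\tau w_j\cdot\chi_B)\le\exp(b\tau^2/2)$ for all $\tau>0$. This product distribution is therefore feasible for the linear program in Algorithm~\ref{alg:one}. Hence $u_l(x,j^*)\ge U(j^*)$ in every iteration, and a returned $x$ is good for $j^*$. Lemma~\ref{lem:finish} turns it into the required $y$.

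\smallskip\noindent\textbf{The new bounds are large.}
Condition on the history up to the random draws of an iteration that does not return. Then $G(x)\ge v>\gamma-\eta$. For $0\le r\le R$, let $F(r)$ be the expected value of $G$ on the sum of $r$ independent blocks from $\pi$. We have $F(0)=0$, and $F(R)\ge Rb\,G(x)$ by Jensen's inequality. By \eqref{eq:lambda} and the symmetry of the blocks,
\begin{align}
\Ex\Bigl[\frac1r\sum_{s}\lambda_s\Bigr]&\ge\frac1R\sum_{r=1}^R\bigl(F(r)-F(r-1)\bigr)-2\eta Rb\notag\\
&\ge b\,(\gamma-\eta-2\eta R)\ \ge\ \tfrac34b\gamma .\label{eq:new}
\end{align}

\smallskip\noindent\textbf{The old bounds are small.}
Here $\ell$ denotes the table before the update. Fix $r$. By Jensen's inequality, independence and the constraints on $\pi$,
\[
\exp\Bigl(\tau_r\,\Ex\max_{j'}\sum_s\ell(j',B_s)\Bigr)\le\sum_{j'}\bigl(\Ex_{B\sim\pi}\,e^{\tau_r\ell(j',B)}\bigr)^r\le n\,e^{r/R}e^{rb\tau_r^2/2}\le e^{2N}.
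\]
So the expected maximum is at most $2N/\tau_r=\sqrt{2Nrb}$. This bound covers the reported action $j$, however the follower selects it. Averaging over $r$ and using $Rb\ge K$,
\begin{equation}\label{eq:old}
\Ex\Bigl[\frac1r\sum_s\ell(j,B_s)\Bigr]\le\frac1R\sum_{r=1}^R\sqrt{\frac{2Nb}{r}}\le b\sqrt{\frac{8N}{Rb}}\le\tfrac14b\gamma .
\end{equation}

\smallskip\noindent\textbf{Termination.}
The update raises the sum of the table entries by at least $\max_s(\lambda_s-\ell(j,B_s))$. By \eqref{eq:new} and \eqref{eq:old}, this is at least $b\gamma/2$ in expectation. The sum can rise by at most $2bnm^b$ in total. So the expected number of iterations is at most $4nm^b/\gamma+1$. Each one makes at most $R+2\le K+2$ probes and solves a linear program with $m^b$ variables, $nR$ constraints besides those defining a distribution, and coefficients of polynomial length.
\end{proof}

\subsection{Hardness of Learning with a Single Anchor}

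\begin{theorem}\label{thm:one-lower}
Let $n$ be sufficiently large, $m\ge\ln^5n$ and $1/\ln n\le\delta\le1/8$. There is a distribution over $m\times n$ games with inducibility gap at least $1/5$ and a $\delta$-optimal follower such that the following holds. All the games have the same $u_l$, the same SSE response, and the same known $1$-anchor for this response. Yet a randomized learner with $Q$ queries outputs a $\frac1{10}$-optimal strategy with probability at most $(Q+1)m^{-\delta\ln n/4}$.
\end{theorem}

Fix $\epsilon\le1/10$ and $\Delta\le1/5$, and let $m$ and $n$ be polynomially related. Theorems~\ref{thm:one-upper} and~\ref{thm:one-lower} then show that polynomially many queries suffice if and only if $\delta=O(1/\log n)$. Comparing with Theorem~\ref{thm:all}, we also see that the anchors of unwanted actions are essential when $\delta$ is a constant.

In the construction, each secret leader action makes about half of the unwanted follower actions less attractive. The follower hides this by choosing an action that is unaffected by the heaviest $\Theta(\log n)$ parts of the query. The remaining parts are so light that about $\delta\log n$ of them must be guessed correctly before he has to reveal anything.

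\begin{proof}
Let $k=\lceil1000\ln n\rceil$ and $q=\lfloor(m-1)/k\rfloor$, and take $c_1,\dots,c_{n-1}$ from Lemma~\ref{lem:signs}. The leader has the actions $(g,t)\in[k]\times[q]$ and one more action $i_0$. Any others are duplicates. Draw $\sigma\in[q]^k$ uniformly. For $j<n$, set
\[
u_f((g,t),j)=\begin{cases}0&\text{if }t=\sigma_g\text{ and }c_j(g)=1,\\1&\text{otherwise,}\end{cases}\qquad u_f(i_0,j)=0 .
\]
Set $u_f((g,t),n)=3/4$ and $u_f(i_0,n)=1$. The leader earns $1$ when she plays some $(g,t)$ against action $n$, and $0$ otherwise. The pure strategy $i_0$ is a $1$-anchor for $n$.

At the uniform strategy on the actions $(g,\sigma_g)$, each $j<n$ gives the follower $(1-\bar c_j)/2\le0.55$. So $n$ has margin at least $1/5$ there, $\uRSE(\delta)=1$, and $n$ is the SSE response. At the uniform strategy on $\{(g,\sigma_g):c_j(g)=-1\}$, action $j$ gives $1$, action $n$ gives $3/4$, and by property (a) every other action gives at most $11/18$. Thus the gap is at least $1/5$.

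\smallskip\noindent\textbf{A response that ignores the secret.}
Let $r=\lfloor\frac12\log_2n\rfloor$. Given $x$, call \emph{heavy} the $r$ groups with the largest values of $\max_tx(g,t)$, breaking ties in a fixed way, and call the other groups \emph{light}. Every entry of $x$ in a light group is at most $1/r$. The sign vectors that equal $-1$ on all heavy groups are cut out by a halfspace and form a $2^{-r}\ge n^{-1/2}$ fraction of the cube. By property (b), one of them is some $c_j$. Let $J(x)$ be the first such $j$. It does not depend on $\sigma$.

Write $\alpha=x(i_0)$ and $Z(x)=\sum_{g\text{ light}}x(g,\sigma_g)$. Then
\begin{equation}\label{eq:mask}
u_f(x,n)=\tfrac34(1-\alpha)+\alpha,\qquad \max_{j<n}u_f(x,j)\le1-\alpha,\qquad u_f(x,J(x))\ge1-\alpha-Z(x).
\end{equation}
Define the \emph{default response} to be $n$ if $\alpha\ge1/5$, and $J(x)$ otherwise. By \eqref{eq:mask}, it lies in $\BR_\delta(x)$ whenever $Z(x)<\delta$. The follower plays it in that case, and plays a best response otherwise.

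For fixed $x$, the variable $rZ(x)$ is a sum of independent terms in $[0,1]$, with mean at most $r/q$. The Chernoff bound gives
\begin{equation}\label{eq:tail}
\Pr_\sigma[Z(x)\ge\delta]\le\Bigl(\frac{e}{q\delta}\Bigr)^{\delta r}\le m^{-\delta\ln n/4}.
\end{equation}
The last step uses $q\delta/e\ge\sqrt m$ and $r\ge\frac12\ln n$, which hold for large $n$ by our assumptions on $m$ and $\delta$.

\smallskip\noindent\textbf{Success requires a rare event.}
If $V_\delta(x)\ge9/10$, then $\alpha\le1/10$ and $n\in\BR(x)$. By \eqref{eq:mask}, this forces
\[
Z(x)\ge\tfrac14(1-\alpha)-\alpha\ge\tfrac18\ge\delta .
\]
Fix the learner's random bits and run her against default responses. This determines $Q$ queries and an output, independently of $\sigma$. If $Z<\delta$ for all of them, the real interaction is identical to this run and she fails. A union bound over \eqref{eq:tail} completes the proof.
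\end{proof}

\section{Conclusion}

We have determined the cost of learning a robust commitment when the follower's actions are observed and his payoffs are not. With no side information, the cost is $m^{\Theta(\log n/\Delta^2)}$ queries, and it is already incurred against a perfectly rational follower. One anchor makes learning polynomial as long as the follower's errors are $O(1/\log n)$. Anchors for all actions make it polynomial under errors of constant size.

Some quantitative questions remain. Example~\ref{ex:limit} only rules out errors much larger than $\epsilon\Delta$, whereas Theorem~\ref{thm:all} requires errors of order $\epsilon^2\Delta^7$, and we do not know whether the quadratic dependence on $\epsilon$ is necessary for polynomial learning. The dependence on $\epsilon$ and $\Delta$ in the exponent of Theorem~\ref{thm:one-upper} is also open. Beyond normal-form games, it would be interesting to know whether similar thresholds govern the learning of robust signaling schemes and contracts, or learning against followers with private types.

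\appendix

\section{Omitted Proofs in Section~\ref{sec:none}}\label{app:signs}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Draw $c_1,\dots,c_{n-1}$ independently and uniformly from $\{\pm1\}^k$.

By Hoeffding's inequality, each of the quantities $\bar c_j$ and $c_j\cdot c_{j'}/k$ (for $j\ne j'$) exceeds $1/10$ in absolute value with probability at most $2e^{-k/200}\le2n^{-5}$. So all of them are at most $1/10$ in absolute value, except with probability $2n^{-3}$. In that case, the average in property (a) equals
\[
\frac{\bar c_{j'}+s\,c_j\cdot c_{j'}/k}{1+s\,\bar c_j},
\]
which is at most $2/9$ in absolute value.

For property (b), we use Chow's theorem \cite{Chow61}: a subset of $\{\pm1\}^k$ cut out by a halfspace is determined by its cardinality and the sum of its elements. Each of these $k+1$ integers takes at most $2^k+1$ values. So there are at most $(2^k+1)^{k+1}\le e^{k^2}\le e^{\sqrt n/4}$ such subsets. A subset of density at least $n^{-1/2}$ contains none of the $c_j$ with probability at most $e^{-(n-1)/\sqrt n}$. By a union bound, (b) fails with probability $o(1)$. Hence both properties hold with positive probability when $n$ is large.
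\end{proof}

\end{document}
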